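# Squarefree integers with large least common multiples

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Call a set $A$ of integers in $[1,x]$ *$x$-separated* if the least common multiple $[a,b]$ of any two distinct elements exceeds $x$. An old problem of Erdős [6] asks how large the sum of the reciprocals of such a set can be. No integer up to $x$ has two divisors in $A$, so $\sum_{a\in A}\lfloor x/a\rfloor\le x$, and hence $\sum_{a\in A}1/a<2$. If the fractional parts could be ignored the bound would be $1$. The sets $\{2,3,5\}$ and $\{3,4,5,7,11\}$ show that they cannot always be ignored, but no further example is known.

Let $R(x)$ be the maximum of $\sum_{a\in A}1/a$ over the $x$-separated sets $A\subset[2,x]$. Erdős conjectured that $R(x)\le 1+o(1)$ (see [10], [11]). Schinzel and Szekeres [10] proved that $R(x)\le 31/30$ for all $x$, and that
$$
1-o(1)\le R(x)\le 1.017262\ldots+o(1).
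$$
Chen [4] lowered the last constant to $1.0170166$. In the other direction Saias [9] showed that $R(x)\ge 1-O(1/\log x)$, and Weingartner [11] made the implied constant explicit.

We will prove Erdős's conjecture for sets of squarefree integers. In this case no error term is needed, and there is exactly one exceptional set.

**Theorem 1.** *Let $A\subset[2,x]$ be an $x$-separated set of squarefree integers. Then*
$$
\sum_{a\in A}\frac1a<1,
$$
*unless $A=\{2,3,5\}$.*

The constant $1$ is best possible, and we can say how quickly it is approached. Define $R^*(x)$ in the same way as $R(x)$, allowing only sets of squarefree integers.

**Theorem 2.** *There are constants $c_1,c_2>0$ such that, for all $x\ge6$,*
$$
1-\frac{c_1}{\log x}\le R^*(x)\le 1-\frac{c_2}{\log x}.
$$

As far as we know, Chen's was the best upper bound previously available for large $x$, even for squarefree sets. We do not prove the conjecture for unrestricted sets; the obstacle is described at the end of Section 5.

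Schinzel and Szekeres obtained their upper bounds by counting multiples of $A$ with weights. We use one such count, but our main tool is induction on $x$. Each prime $p$ turns $A$ into an $(x/p)$-separated set, and we combine the resulting inequalities with weights close to $\log p/(p-1)$. This use of Chebyshev's identity is akin to the von Mangoldt chains applied to primitive sets in [1]. The induction needs the error term in Mertens's estimate for $\sum_{p\le y}\log p/(p-1)$ to be positive. The squares of primes keep it positive over a long initial range, and Proposition 3.1 pays for whatever happens afterwards. Apart from published estimates for primes, the proof needs only short calculations with the integers below $142$.

Throughout, $p$ denotes a prime and $y_a=x/a$. An integer $m\le x$ is *uncovered* if no element of $A$ divides it, and $U(t)$ counts the uncovered integers up to $t$. Divisors of uncovered integers are uncovered. If $a_0$ is the least element of $A$ then every other element exceeds $x/a_0$. In particular, at most one element is $\le\sqrt x$.

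## 2. Constructing sums close to 1

Let $\mathcal D$ be the set of integers $u$ such that $dP^-(d)\le x$ for every divisor $d>1$ of $u$, where $P^-(d)$ is the least prime factor of $d$. Following [10], take $A$ to be the set of integers up to $x$ which lie outside $\mathcal D$, but all of whose proper divisors lie in $\mathcal D$. This set is $x$-separated, and $\mathcal D$ is its set of uncovered integers. By [11, Theorems 2 and 10],
$$
\sum_{a\in A}\frac1a=1+O\Big(\frac1{\log x}\Big),\qquad U(x/t)\ll\frac{x\log 2t}{t\log x}\quad(t\ge1),
$$
the second estimate being trivial for $t>\sqrt x$.

Suppose that $p^2\mid a\in A$. There are at least $y_a/3$ integers $k\le y_a$ with $p\nmid k$. For each of them $ak/p^2$ is uncovered, since $a$ is the only element of $A$ dividing $ak$. For fixed $p$ the integers $ak/p^2$ are distinct, and so
$$
\sum_{\substack{a\in A\\ p^2\mid a}}\frac1a\le\frac{3U(x/p^2)}{x}\ll\frac{\log p}{p^2\log x}.
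$$
Summing over $p$, we find that discarding the elements which are not squarefree costs $O(1/\log x)$. This gives the lower bound in Theorem 2.

## 3. Elements and uncovered integers

To accommodate $\{2,3,5\}$ we set $\beta=0.034$ and define
$$
H(y)=\begin{cases}1+\beta&\text{if }5\le y<6,\\ 1&\text{otherwise,}\end{cases}
\qquad
F(A,x)=\sum_{a\in A}\frac{H(y_a)}a .
$$
In this section the elements of $A$ need not be squarefree.

**Proposition 3.1.** *Let $x\ge2$, and let $A$ be $x$-separated with $F(A,x)\ge1$. Then*
$$
\sum_{\substack{a\in A\\ y_a>e^{12}}}\frac1{a\log^2y_a}\le\frac{7\,U(x/2)}x+\frac{1.7}{(\log x)^{4/3}}.
$$

*Proof.* Put
$$
\tau=\frac{U(x/2)}x,\qquad N(T)=\sum_{y_a\le T}\frac1a,\qquad K=\sup_{T\ge e^{12}}\frac{N(T)}{(\log T)^{4/3}}.
$$
Since $N(T)<2$, the supremum is finite. We will bound $K$ in terms of $\tau$ and $K^{1/4}$.

Chebyshev's function $\epsilon(y)=\lfloor y\rfloor-2\lfloor y/2\rfloor$ takes the values $0$ and $1$, and $\epsilon(x/n)$ is the number of multiples of $n$ in $(x/2,x]$ minus the number in $[1,x/2]$. A multiple of $d$ up to $x$ is either uncovered, or divisible by $[a,d]$ for exactly one $a\in A$. Hence
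$$
\sum_{a\in A}\epsilon\Big(\frac x{[a,d]}\Big)\le1+\#\{m\le x/2:\ m\text{ uncovered},\ d\mid m\}.\tag{3.1}
$$
We also have
$$
\#\{(a,p):\ a\in A,\ p\mid a,\ p\le y_a\}\le U(x/2).\tag{3.2}
$$
Indeed each $a/p$ is uncovered. If two such pairs satisfied $a/p=a'/p'$ with $p<p'$, we would have $[a,a']=a'p\le x$, which is impossible.

Let $e^{12}\le T\le x$ and $\ell=\log T$. For $1\le y\le T$ we claim that
$$
\frac y2\le\sum_{d\le T}\Lambda(d)\epsilon(y/d)+\sum_{d\in\{1,2,3,5\}}\epsilon(y/d).\tag{3.3}
$$
With $n=\lfloor y\rfloor$ the first sum equals $\log(n!/\lfloor n/2\rfloor!^2)$. This is at least $(n+1)/2$ for $n\ge9$, and at least $(n-1)/2$ for $n\le8$. The second sum is at least $1$ when $y<10$, and (3.3) follows.

Apply (3.3) to each $y_a\le T$. If $(a,d)=1$ then $y_a/d=x/[a,d]$. The other terms contribute at most $\ell+1$ for each prime $p\mid a$ with $p\le y_a$. Summing over $a$ and using (3.1) and (3.2), we get
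$$
\frac{N(T)}2\le\frac1x{\sum_m}'G(m)+(\ell+5)\tau+\frac{\psi(T)+4}x,
\qquad G(m)=\sum_{\substack{d\mid m\\ d\le T}}\Lambda(d),\tag{3.4}
$$
where the dash restricts the sum to uncovered $m\le x/2$.

We next estimate the fourth moment of $G$. The function
$$
S(t)=\sum_{a\in A}\frac1a\min\Big(1,\frac t{y_a}\Big)=\int_0^\infty N(te^v)e^{-v}\,dv
$$
is increasing. By Minkowski's inequality,
$$
S(2T^4)\le K(4\ell+\log2+\sqrt2)^{4/3}\le K(4.18\,\ell)^{4/3}.
$$
Our hypothesis gives $1-\sum_a1/a\le\beta N(6)$. Thus, for $1\le t\le2T^4$,
$$
U(x/t)=\Big\lfloor\frac xt\Big\rfloor-\sum_{a\in A}\Big\lfloor\frac{y_a}t\Big\rfloor
\le\frac xt\Big(1-\sum_{a\in A}\frac1a+S(t)\Big)\le(1+\beta)\frac xtS(2T^4).
$$
At most $U(x/(2D))$ uncovered $m\le x/2$ are divisible by a given integer $D$. Therefore
$$
{\sum_m}'G(m)^4\le\frac{1+\beta}2\,xS(2T^4)\sum_{d_1,\dots,d_4\le T}\frac{\Lambda(d_1)\cdots\Lambda(d_4)}{[d_1,\dots,d_4]}.
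$$
Split the last sum according to which $d_i$ are powers of the same prime. There are $15$ partitions of the four indices, and a block of size $j$ contributes a factor at most $\ell^{j-1}\sum_{d\le T}\Lambda(d)/d\le\ell^j$. It follows that $\sum'G(m)^4\le52.3\,Kx\ell^{16/3}$.

Now use Hölder's inequality in (3.4), together with $\psi(T)<1.04T$ (see [8]). We obtain
$$
\frac{N(T)}{(\log T)^{4/3}}\le5.38\,\tau^{3/4}K^{1/4}+1.24\,\tau+\frac{2.1}{(\log x)^{4/3}}.
$$
This holds trivially for $T>x$, so the left side may be replaced by $K$. Since $5.38\,\tau^{3/4}K^{1/4}\le7.08\,\tau+K/4$, we deduce that $K\le11.1\,\tau+2.8(\log x)^{-4/3}$. Finally, the sum in the Proposition is at most
$$
\int_{12}^\infty N(e^v)\frac{2\,dv}{v^3}\le\frac{3K}{12^{2/3}}\le0.573K,
$$
which gives the result. ∎

## 4. A sum over primes

Define the weights
$$
w_p=\frac{\log p}{p-1}\quad(p\le23),\qquad w_p=\frac{\log p}{p-1}\Big(1+\frac1{25p}\Big)\quad(p\ge29).
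$$
They are chosen so that
$$
pw_p-\log p\ge w_p\ \text{ for all }p,\qquad pw_p-\log p\ge(1+\beta)w_p\ \text{ for }p\ge29.\tag{4.1}
$$
By the prime number theorem, $\sum_{p\le y}w_p=\log y+c_0+E(y)$, where $E(y)\to0$ and
$$
c_0=-\gamma+\frac1{25}\sum_{p\ge29}\frac{\log p}{p(p-1)}.
$$
Put $c=c_0+\beta\log\frac65$. Since $\sum_p\frac{\log p}{p(p-1)}=0.755366\ldots$, we have $c=-0.5696$ to four places. We will need the two functions
$$
Q_0(y)=\sum_{p\le y}w_p-H(y)(\log y+c),\qquad
Q(y)=\sum_{p\le y}w_pH(y/p)-H(y)(\log y+c).
$$
Note that
$$
Q(y)=E(y)+\beta\big(E(y/5)-E(y/6)\big)\qquad(y\ge6).\tag{4.2}
$$
The function $Q_0$ decreases between consecutive integers, and direct calculation gives
$$
Q_0(y)\ge0.14\quad(2\le y\le11),\qquad Q_0(y)\ge0.06\quad(11\le y\le142).\tag{4.3}
$$
The closest cases occur just below $11$, $97$, $127$ and $137$.

**Proposition 4.1.** *We have*
$$
Q(y)\ge\frac{0.6}y\quad(138\le y\le e^{12}),\qquad
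Q(y)\ge\frac{0.6}y-\frac{0.015}{\log^2y}\quad(y>e^{12}),\tag{4.4}
$$
*and*
$$
Q(y)\le\frac{2.22}{\sqrt y}\quad(121\le y\le10^8),\qquad
Q(y)\le\frac{0.35}{\log^2y}\quad(y>10^8).\tag{4.5}
$$

*Proof.* By partial summation,
$$
E_1(y):=\sum_{p\le y}\frac{\log p}p-\log y+\gamma+\sum_p\frac{\log p}{p(p-1)}
=\frac{\theta(y)-y}y+\int_y^\infty\frac{t-\theta(t)}{t^2}\,dt.\tag{4.6}
$$
We quote the following results.

* Rosser and Schoenfeld [8, Theorems 9, 10, 18 and 21]: $\theta(t)<1.02t$ for $t>0$, and $\theta(t)>0.84t$ for $t\ge101$. For $0<t\le10^8$ we have $\theta(t)>t-2.06\sqrt t$ and
$$
0<E_1(t)<2.062/\sqrt t.\tag{4.7}
$$
* Büthe [3, Theorem 2]: $0<t-\theta(t)\le1.95\sqrt t$ for $1423\le t\le10^{19}$.
* Broadbent, Kadiri, Lumley, Ng and Wilk [2, Table 15]: $|\theta(t)-t|<0.024334\,t/\log^3t$ for $t\ge e^{29}$.
* Platt and Trudgian [7]: the non-trivial zeros $\rho$ of $\zeta(s)$ with $|\operatorname{Im}\rho|\le3\cdot10^{12}$ lie on the critical line.

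We have $E_1(y)-E(y)=\sum_{p>y}(w_p-\frac{\log p}p)\ge0$. The first two bounds for $\theta$ give $\sum_{p>y}(\log p)/p^2\le1.2/y$ for $y\ge101$, and hence $E(y)\ge E_1(y)-1.3/y$ for $y\ge138$.

We first find a lower bound for $E$. Integrating the explicit formula for $\psi$ gives, for $z>1$ and $k=1,2,3$,
$$
kz^k\int_z^\infty\frac{\psi(s)-s}{s^{k+1}}\,ds=-k\sum_\rho\frac{z^\rho}{\rho(k-\rho)}-\log2\pi+r,
\qquad0\le r\le-\tfrac12\log(1-z^{-2}).
$$
The zeros on the critical line contribute at most $(2+\gamma-\log4\pi)\sqrt z<0.0462\sqrt z$ to the modulus of the sum over $\rho$. Any other zeros contribute at most $10^{-10}z$. So this modulus is at most $0.047\sqrt z$ when $z\le e^{29}$.

As in Costa Pereira [5], we have $\psi(t)-\theta(t)\ge\psi(t^{1/2})+\psi(t^{1/3})$: the right side counts $\theta(t^{1/(6j)})$ twice, but omits $\theta(t^{1/(6j-1)})$. Taking $z=y^{1/k}$ above, we find for $138\le y\le e^{29}$ that
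$$
\begin{aligned}
y\int_y^\infty\frac{t-\theta(t)}{t^2}\,dt
&\ge1.953\,y^{1/2}+1.5\,y^{1/3}-0.094\,y^{1/4}-0.141\,y^{1/6}-1.84\\
&\ge1.953\,y^{1/2}+1.37\,y^{1/3}-1.84 .
\end{aligned}
$$
Write $\kappa=2.06$ if $y<1423$, and $\kappa=1.95$ otherwise. Then (4.6) yields
$$
yE(y)\ge(1.953-\kappa)y^{1/2}+1.37\,y^{1/3}-3.14\qquad(138\le y\le e^{29}).\tag{4.8}
$$
Together with (4.3), this shows that $E(y)>0$ for $2\le y\le e^{29}$.

From (4.6) we also obtain $E_1(y)\le3.9/\sqrt y+6.4\cdot10^{-6}$ for $1423\le y\le10^{19}$, and $|E_1(y)|\le0.01301/\log^2y$ for $y\ge e^{29}$. Consequently
$$
E(y)\le E_1(y)\le\frac{0.33}{\log^2y}\quad(y\ge10^7),\qquad
|E(y)|\le\frac{0.0131}{\log^2y}\quad(y\ge e^{27}).\tag{4.9}
$$
Inserting (4.7), (4.9) and the positivity of $E$ into (4.2) proves (4.5).

For $138\le y\le10^8$, it follows from (4.2), (4.7) and (4.8) that
$$
yQ(y)-0.6\ge1.37\,y^{1/3}-(\kappa-1.781)y^{1/2}-3.74.
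$$
For fixed $\kappa$ the right side first increases and then decreases. It is positive at both ends of $[138,1423]$ when $\kappa=2.06$, and at both ends of $[1423,e^{12}]$ when $\kappa=1.95$. This proves the first part of (4.4). For $e^{12}<y\le10^8$ the same inequality gives
$$
Q(y)-\frac{0.6}y\ge1.3\,y^{-2/3}-0.169\,y^{-1/2}\ge-4\cdot10^{-5}\ge-\frac{0.015}{\log^2y}.
$$
For $10^8<y\le e^{29}$ we have $Q(y)\ge-\beta E(y/6)\ge-0.0138/\log^2y$. For $y>e^{29}$ we have $|Q(y)|\le0.0142/\log^2y$. Both follow from (4.9), and they complete the proof of (4.4). ∎

## 5. Proof of Theorem 1

We prove a slightly stronger statement, which is better suited to induction.

**Proposition 5.1.** *Let $x\ge1$, and let $A$ be an $x$-separated set of squarefree integers. Then $F(A,x)\le H(x)$, with equality only for $A=\{1\}$.*

This implies Theorem 1, since for $5\le x<6$ every proper subset of $\{2,3,5\}$ has reciprocal sum less than $1$.

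If $1\in A$ then $A=\{1\}$, so assume that $A$ is non-empty and $1\notin A$. The Proposition is clear for $x<6$, because $31/30<1+\beta$. We therefore take $x\ge6$, and assume the Proposition for all parameters up to $x/2$.

For $p\le x$ put
$$
A_p=\Big\{\frac a{(a,p)}:\ a\in A,\ [a,p]\le x\Big\}.
$$
If $a/(a,p)$ divides $k\le x/p$ then $a$ divides $pk\le x$. So different $a$ give different elements of $A_p$, and $A_p$ is an $(x/p)$-separated set of squarefree integers. It contains $1$ only when $p\in A$. By the induction hypothesis,
$$
\Delta_p:=H(x/p)-F(A_p,x/p)\ge0,
$$
where
$$
F(A_p,x/p)=\sum_{\substack{a\in A\\ p\mid a}}\frac{pH(y_a)}a+\sum_{\substack{a\in A\\ p\nmid a,\ p\le y_a}}\frac{H(y_a/p)}a.\tag{5.1}
$$
Multiply (5.1) by $w_p$ and sum over $p$. Since $a$ is squarefree we have $\sum_{p\mid a}\log p=\log x-\log y_a$, and so
$$
(\log x+c)\big(1-F(A,x)\big)=\sum_{p\le x}w_p\Delta_p+\sum_{a\in A}\frac{g(a)}a-Q(x),\tag{5.2}
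$$
where
$$
g(a)=H(y_a)\sum_{p\mid a}(pw_p-\log p)+\sum_{\substack{p\le y_a\\ p\nmid a}}w_pH(y_a/p)-H(y_a)(\log y_a+c).
$$
Note that $H(y/p)=1$ when $p\le23$ and $y\ge138$. Hence (4.1) gives
$$
g(a)\ge Q_0(y_a)+\sum_{\substack{p\mid a\\ p>y_a}}w_p\quad\text{for all }a,\qquad
g(a)\ge Q(y_a)\quad\text{if }y_a\ge138.\tag{5.3}
$$

**Small elements and small $x$.** We begin by showing that
$$
F(A,x)<0.9\qquad\text{if }\min A\le3,\ \text{ or if }\ 6\le x<121.\tag{5.4}
$$
If $2\in A$ then
$$
F(A,x)\le\frac{H(x/2)}2+\sum_{x/2<b\le x}\frac1b,
$$
with $b$ odd and squarefree. For $x<121$ the right side is at most $0.894$, being largest at $x=21$. For $x\ge121$ it is at most $\frac12+\frac12\log2+\frac2x<0.9$.

If $\min A=3$ then the other elements are prime to $3$, exceed $x/3$, and have distinct odd parts. Thus
$$
F(A,x)\le\frac{H(x/3)}3+\sum_{x/3<b\le x}\frac1b+\sum_{x/6<b\le x/3}\frac1{2b},
$$
with $b$ squarefree and prime to $6$. For $x<121$ the right side is at most $0.863$, being largest at $x=29$. For $x\ge121$ it is at most $\frac13+\frac13\log3+\frac16\log2+\frac8x<0.9$.

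From now on $\min A\ge5$. Suppose that $x<121$, and call $p$ large if $p\ge7$ and $p>\sqrt x$. By (5.1) the multiples of $p$ contribute at most $H(x/p)/p$ to $F(A,x)$. The elements with no large prime factor lie in $\{5,6,10,15,30\}$ if $x<49$, and in
$$
\{5,6,7,10,14,15,21,30,35,42,70,105\}
$$
otherwise. Inspecting the $x$-separated subsets of these lists gives the upper bounds below, and (5.4) follows.

| $x$ | $[6,30)$ | $[30,49)$ | $[49,70)$ | $[70,105)$ | $[105,121)$ |
|---|---|---|---|---|---|
| $\sum_{p\le x,\ p\text{ large}}H(x/p)/p$ | 0.501 | 0.634 | 0.559 | 0.651 | 0.6755 |
| other elements | 0.374 | 0.2 | 0.272 | 0.248 | 0.224 |
| best choice of other elements | $\{5,6\}$ | $\{5\}$ | $\{5,14\}$ | $\{5,21\}$ | $\{5,42\}$ |

For $x\ge121$ we suppose that $F(A,x)\ge1$, and obtain a contradiction by showing that the right side of (5.2) is positive.

**The range $121\le x<20000$.** If $a>\sqrt x$ then $y_a<142$. By (4.3) and (5.3) we then have $g(a)\ge0.06H(y_a)$, unless $a$ is odd and $1.664<y_a<2$. In that case $g(a)\ge0.06-\log(y_a/1.664)$. The total loss from these elements is at most
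$$
\sum_{\substack{x/2<a<x/1.664\\ a\text{ odd}}}\frac1a\log\frac x{1.664\,a}\le\frac{0.368}x+\frac{0.184^2}4<0.012.
$$
If there is an element $a\le\sqrt x$, it contributes at most $1/5$ to $F(A,x)$, and $g(a)\ge0$ by (4.3) and (4.4). Hence
$$
\sum_{a\in A}\frac{g(a)}a\ge0.06\Big(F(A,x)-\frac15\Big)-0.012\ge0.036.\tag{5.5}
$$

By (5.4), $\Delta_p\ge0.1$ whenever $x/121<p\le\sqrt x$ and $p\notin A$. At most one prime in this interval belongs to $A$, and it is at least $5$. Thus $\sum_pw_p\Delta_p\ge0.1W$, where $W$ is obtained by summing $w_p$ over the primes listed below, omitting the least one that is $\ge5$.

| $x$ | primes | $0.036+0.1W$ exceeds | $2.22/\sqrt x$ is below |
|---|---|---|---|
| $[121,242)$ | 2, 3, 5, 7, 11 | 0.216 | 0.202 |
| $[242,363)$ | 3, 5, 7, 11, 13 | 0.168 | 0.143 |
| $[363,605)$ | 5, 7, 11, 13, 17, 19 | 0.147 | 0.117 |
| $[605,1331)$ | 11, 13, 17, 19, 23 | 0.105 | 0.091 |
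| $[1331,2299)$ | 19, 23, 29, 31 | 0.073 | 0.061 |
| $[2299,4477)$ | 37, 41, 43, 47 | 0.062 | 0.047 |
| $[4477,20000)$ | none | 0.035 | 0.034 |

By (4.5), the right side of (5.2) is positive in every case.

**The range $x\ge20000$.** Give weight $0.12$ to the integers up to $x/2$, and weight $0.6$ to those in $(x/2,2x/3]$. The multiples of $a$ then have total weight $B(y_a)$, where
$$
B(y)=0.6\lfloor2y/3\rfloor-0.48\lfloor y/2\rfloor,\qquad-0.6\le B(y)-0.16y\le0.48.
$$
As $A$ is separated, $\sum_aB(y_a)+0.12\,U(x/2)\le B(x)$. Set
$$
g^*(a)=g(a)+\frac{B(y_a)}{y_a}-0.16H(y_a).
$$
Since $F(A,x)\ge1$, it follows that
$$
\sum_{a\in A}\frac{g(a)}a\ge\sum_{a\in A}\frac{g^*(a)}a+\frac{0.12\,U(x/2)}x-\frac{0.48}x.\tag{5.6}
$$
For $y_a<5$, the bound $g(a)\ge Q_0(y_a)$ gives the following.

| $y_a$ | $[1,1.5)$ | $[1.5,2)$ | $[2,3)$ | $[3,4)$ | $[4,4.5)$ | $[4.5,5)$ |
|---|---|---|---|---|---|---|
| $B(y_a)$ | 0 | 0.6 | 0.12 | 0.72 | 0.24 | 0.84 |
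| $g^*(a)$ exceeds | 0.004 | 0.016 | 0.044 | 0.44 | 0.2 | 0.2 |

For $y_a\ge5$ we use $B(y_a)/y_a\ge0.16-0.6/y_a$ along with (4.3), (4.4) and (5.3). These show that $g^*(a)\ge0$ when $y_a\le e^{12}$, and that $g^*(a)\ge-0.015/\log^2y_a$ when $y_a>e^{12}$. Applying Proposition 3.1 to the latter elements, we deduce from (5.6) that
$$
\sum_{a\in A}\frac{g(a)}a\ge\sum_{\substack{a\in A\\ 3\le y_a<5}}\frac{g^*(a)}a-\frac{0.026}{(\log x)^{4/3}}-\frac{0.48}x.\tag{5.7}
$$

Now let $x/5<p\le x/3$. If $p\in A$, then $p$ occurs in the sum on the right of (5.7). If $p\notin A$, then $A_p\subset\{2,3\}$, so that $\Delta_p\ge1/6$ and $w_p\Delta_p\ge1/p$. These primes therefore contribute at least
$$
0.44\sum_{x/4<p\le x/3}\frac1p+0.2\sum_{x/5<p\le x/4}\frac1p
\ge\frac{0.1712+0.44E_1(x/3)-0.24E_1(x/4)-0.2E_1(x/5)}{\log(x/3)}
$$
to the right side of (5.2). By (4.7) and (4.9) the numerator exceeds $0.157$. On the other hand, (4.5) gives
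$$
\Big(Q(x)+\frac{0.026}{(\log x)^{4/3}}+\frac{0.48}x\Big)\log\frac x3\le0.139+0.013+0.001<0.157.
$$
So the right side of (5.2) is positive here too. This proves Proposition 5.1, and with it Theorem 1. ∎

*Remark.* For unrestricted sets there is an analogue of (5.2) in which one sums over prime powers $q$ with weights $\Lambda(q)/q$. The role of $E(y)$ is then played by $\sum_{q\le y}\Lambda(q)/q-\log y+\gamma$. This lacks the positive bias in (4.8), and is already negative just below $3$, $5$, $7$ and $11$. Proposition 3.1 remains valid for such sets, but its method is too wasteful to absorb losses at such small values of $y$.

## 6. Proof of Theorem 2

The lower bound was proved in Section 2. For the upper bound, Theorem 1 allows us to take $x$ large. Let $A\subset[2,x]$ be an $x$-separated set of squarefree integers. We may assume that $F(A,x)\ge0.9$, so that $\min A\ge5$ by (5.4).

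If $5\in A$, then $y_a<5$ for every other element, while $g(5)\ge Q(x/5)=o(1)$. The argument for (5.5) gives $\sum_ag(a)/a\ge0.03-o(1)$. Hence $1-F(A,x)\gg1/\log x$ by (5.2), which suffices.

Suppose finally that $\min A\ge6$. For each prime $p\in(x/6,x/5]$, remove the multiples of $p$ from $A$ and insert $p$ itself. The resulting set $A'$ is again $x$-separated. For a given $p$ the elements removed have reciprocal sum at most $31/(30p)$, whereas $p$ contributes $(1+\beta)/p$ to $F(A',x)$. Proposition 5.1 applied to $A'$ now gives
$$
\sum_{a\in A}\frac1a\le1-\Big(\beta-\frac1{30}\Big)\sum_{x/6<p\le x/5}\frac1p\le1-\frac{c_2}{\log x},
$$
as required. ∎
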